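\documentclass[12pt]{iopart}
\usepackage{iopams,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ind}{\mathop{\mathrm{index}}\nolimits}
\newcommand{\Var}{\mathop{\mathrm{Var}}\nolimits}
\newcommand{\re}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\im}{\mathop{\mathrm{Im}}\nolimits}
\newcommand{\supp}{\mathop{\mathrm{supp}}\nolimits}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cC}{{\mathcal{C}}}
\newcommand{\cO}{{\mathcal{O}}}
\newcommand{\cF}{{\mathcal{F}}}
\newcommand{\cH}{{\mathcal{H}}}
\newcommand{\dG}{d_{\mathrm{G}}}

\begin{document}

\title{Central limit theorems for the Weyl remainder of quantum graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a compact quantum graph with scale-invariant vertex conditions, the mean value of the remainder in Weyl's law is half of a Fredholm index. We study the distribution of the remainder about this mean when the number $E$ of edges is large and their lengths are rationally independent. For Kirchhoff conditions it is shown to be asymptotically Gaussian along every sequence of graphs without vertices of degree two. This is the quantum graph form of the Gaussian law conjectured by Aurich, Bolte and Steiner. It follows from a central limit theorem valid for all graphs and all scale-invariant conditions: the remainder, the logarithm of the secular determinant, and the number of levels in a window of any width are each nearly Gaussian whenever their variance is large compared with $\log^2E$. The proof rests on an exact orthogonality relation forced by unitarity. In the random-matrix regime, which lies below this threshold, we prove a Gaussian law on the predicted scale $\pi^{-1}\sqrt{\log E}$ for almost all graphs whose vertex matrices are real, reflectionless and bounded away from perfect transmission.
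\end{abstract}

\ams{34B45, 81Q50, 60F05}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\Gamma$ be a compact metric graph with $V$ vertices and $E$ edges, of lengths $\ell_e$ and total length $L$. Loops and parallel edges are permitted. It becomes a \emph{quantum graph} when $H=-\rmd^2/\rmd x^2$ is made self-adjoint by conditions at the vertices. The usual choice is the \emph{Kirchhoff} one: functions are continuous, and their outgoing derivatives add up to zero at every vertex. Background can be found in \cite{KSm,BGn}. We write the eigenvalues as $k_j^2$, with $0\le k_1\le k_2\le\cdots$, and put
\begin{equation}
N(k)=\#\{j: k_j\le k\},\qquad R(k)=N(k)-\frac{Lk}{\pi}\,.
\end{equation}
The function $R$ is the \emph{Weyl remainder}.

Roth \cite{Roth} found that the heat trace of a Kirchhoff graph has the constant term $\frac12(V-E)$. Fulling, Kuchment and Wilson \cite{FKW} extended this to all scale-invariant vertex conditions: one has $H=A^*A$ for a first-order operator $A$, and the constant term is $\frac12\ind A$. In the language of the counting function, their theorem gives the mean value of $R$. The subject of the present paper is the whole distribution of $R$.

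This is one of the basic questions of quantum chaos. Aurich, Bolte and Steiner \cite{ABS} conjectured that the normalized Weyl remainder of a chaotic system is Gaussian, and Berry's theory \cite{Berry} predicts a logarithmic variance. Gaussian laws have been proved for the zeros of the zeta function \cite{Selberg} and for random matrices \cite{CL,KeS}, whereas the limit law for a flat torus is not Gaussian \cite{HB,BCDL}. On a fixed graph $R$ is bounded, so the question concerns the limit $E\to\infty$. The periodic-orbit expansion of $R$ is given in \cite{KSm}, and it has been used to argue heuristically for Gaussian fluctuations \cite{Dab}. The closest rigorous results that we know concern special models: the spectral determinant of star graphs \cite{KMW}, and mesoscopic linear statistics in two ensembles of random generalized quantum graphs \cite{MO}.

We prove a theorem about every individual graph with rationally independent lengths and scale-invariant conditions. Let $X$ be the remainder, or the logarithm of the modulus of the secular determinant, or the number of levels in $(k,k+\delta]$, sampled over all $k>0$. Then
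\begin{equation}\label{intro}
\dG(X):=\sup_t\left|\Pb\left(\frac{X-\Ex X}{\sqrt{\Var X}}\le t\right)-\Phi(t)\right|
\le C\left(\frac{\log^2(2E)}{\Var X}\right)^{1/5},
\end{equation}
where $\Phi$ is the standard normal distribution function and $C$ is an absolute constant (Theorem~\ref{main}). Nothing is assumed about degrees, girth, connectivity, classical mixing, or localization of eigenfunctions. For Kirchhoff graphs without vertices of degree $2$, $\Var R$ is always of order $E$, so the Gaussian law holds without exception (Corollary~\ref{kirch}).

The bound \eref{intro} says nothing when the variance is of the random-matrix order $\log E$, and we do not settle that regime for every individual graph. We do obtain the Gaussian law, with the predicted normalization, for almost all graphs built from real reflectionless vertices that are bounded away from perfect transmission (Theorem~\ref{random}).

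The paper is arranged as follows. \Sref{sec:interval} uses intervals to show what can be expected. In \sref{sec:graphs} the remainder is expressed through the secular determinant and turned into a martingale. \Sref{sec:orth} contains the orthogonality relation and the estimate derived from it. The main theorem and its consequences for Kirchhoff graphs are proved in \sref{sec:gauss}. Reflectionless graphs are treated in \sref{sec:random}, and \sref{sec:concl} collects some remarks. The letters $C$ and $c$ denote positive absolute constants that may change from line to line.

\section{The interval}\label{sec:interval}

For an interval of length $\ell$ with Neumann conditions, $N(k)=\lfloor \ell k/\pi\rfloor+1$. Away from the spectrum, therefore,
\begin{equation}\label{interval}
R(k)=\frac12-\frac1\pi\im\log(1-\rme^{2\rmi k\ell}).
\end{equation}
The first term is half the index of $\rmd/\rmd x$. The second is a sawtooth whose values are uniformly distributed on $(-\frac12,\frac12)$.

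For $E$ disjoint intervals of rationally independent lengths, the phases $k\ell_e$ behave as independent random variables. The remainder is then a sum of $E$ independent terms and is asymptotically Gaussian. Now join the same intervals end to end by Kirchhoff conditions. The result is a single interval, and $R$ is uniformly distributed however large $E$ may be. Coupling the edges can thus cancel nearly all the fluctuations, and a general theorem must assume that the variance is large. We shall see that a mild assumption of this kind is enough.

\section{Quantum graphs}\label{sec:graphs}

\subsection{Vertex conditions and the secular determinant}

Scale-invariant conditions are specified by an orthogonal projector $P_v$ at each vertex $v$. The vector of boundary values of a function at $v$ must lie in $\ker P_v$, and the vector of its outgoing derivatives must lie in $\ker(1-P_v)$. Then $H=A^*A$, where $A$ is $\rmd/\rmd x$ subject to the first of these requirements \cite{FKW}.

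Index the coordinates of $\mathbb{C}^{2E}$ by the ends of the edges, so that each edge owns a two-dimensional block. The vertex scattering matrices $1-2P_v$ combine into a Hermitian unitary matrix $\sigma$. For a Kirchhoff vertex of degree $d_v$ its entries are $2/d_v-\delta_{ij}$. Let $J$ interchange the two ends of each edge, and set $S=J\sigma$. For $z=(z_e)\in\mathbb{C}^E$, let $Z$ act as the scalar $z_e$ on the block of $e$. Finally, let $z(k)=(\rme^{\rmi k\ell_e})$. For $k>0$, the multiplicity of $k^2$ as an eigenvalue of $H$ is $\dim\ker(1-Z(k)S)$ \cite{KSm}.

For any unitary $2E\times2E$ matrix $S$, define the logarithm of the secular determinant by
\begin{equation}
F_S(z)=\Tr\log(1-ZS),
\end{equation}
using the principal branch. This function is holomorphic in the open unit polydisc and vanishes at $0$. It is continuous on the closed polydisc away from the zeros of $\det(1-ZS)$, which meet the torus $\TT^E$ in a closed null set.

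The next statement generalizes \eref{interval}. It combines the counting formula of \cite{KSm} with the index theorem of \cite{FKW}; we include the short proof.

\begin{proposition}\label{counting}
If $k>0$ and $k^2$ is not an eigenvalue, then
\begin{equation}\label{remainder}
R(k)=\frac12\ind A-\frac1\pi\im F_S(z(k)).
\end{equation}
\end{proposition}

\begin{proof}
The eigenvalues of $Z(k)S$ are $\rme^{\rmi\theta_j(k)}$, where the $\theta_j$ are analytic, $\theta_j'>0$ and $\sum_j\theta_j'=2L$. With braces denoting the fractional part,
\[
\frac{Lk}\pi-\frac1\pi\im F_S(z(k))=\frac{Lk}\pi+\sum_j\left(\frac12-\left\{\frac{\theta_j(k)}{2\pi}\right\}\right).
\]
This is a step function with the same jumps as $N$ on $k>0$. Since $\sigma S\sigma=S^{-1}$, the spectrum of $S$ is symmetric under conjugation, so the step function tends to $\frac12\dim\ker(1-S)$ as $k\downarrow0$.

The space $\ker(1-S)=\{a:\sigma a=Ja\}$ is invariant under $J$. Its even part consists of the boundary values of the functions in $\ker A$, and its odd part of those of the $1$-forms in $\ker A^*$. As $N(0)=\dim\ker A$, the difference between $N$ and the step function is $\frac12(\dim\ker A-\dim\ker A^*)$.
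\end{proof}

\subsection{Spectral statistics}

From now on the lengths are rationally independent. Then $z(k)$ is equidistributed on $\TT^E$, and we can replace spectral averages by averages over the torus, as Barra and Gaspard did \cite{BG}. Precisely, if $X$ is continuous almost everywhere on $\TT^E$ and $k$ is uniform on $[0,\kappa]$, the law of $X(z(k))$ converges as $\kappa\to\infty$ to the law of $X$ under Haar measure. The symbols $\Pb$, $\Ex$ and $\Var$ refer to this limit.

\begin{definition}
A \emph{statistic} on $\TT^E$ is a function $X=\re F$, where $F=\sum_ic_iF_{S_i}$ is a finite sum, the $S_i$ are unitary $2E\times2E$ matrices, and the complex numbers $c_i$ satisfy $\sum_i|c_i|\le1$.
\end{definition}

{\it Example.} By \eref{remainder} and the identity $F_S(z(k+\delta))=F_{Z(\delta)S}(z(k))$, each of
\[
R(k)-\frac12\ind A,\qquad \log|\det(1-Z(k)S)|,\qquad R(k+\delta)-R(k)
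\]
is a statistic evaluated at $z(k)$. The last one is the number of levels in $(k,k+\delta]$ minus its mean $L\delta/\pi$.

\medskip
Let $\cH^2$ be the Hardy space of the polydisc, in which the monomials $z^\alpha$ form an orthonormal basis. The imaginary part of $F_S$ is bounded. M.~Riesz's theorem, applied on the discs $w\mapsto wz$, therefore shows that $F_S\in\cH^2$ and that $F_S$ has finite moments of all orders. For a statistic we have $\Ex F=\Ex F^2=0$, whence
\begin{equation}\label{variance}
\Ex X=0,\qquad \Var X=\frac12\|F\|^2.
\end{equation}

\subsection{Closing the edges}\label{ssec:closing}

Divide the edges into a set $\cC$ of ``closed'' edges and its complement $\cO$ of ``open'' ones. When the open edges are regarded as leads, their scattering matrix is (cf.~\cite{KSc})
\begin{equation}\label{schur}
S^\cO(z_\cC)=S_{\cO\cO}+S_{\cO\cC}(1-Z_\cC S_{\cC\cC})^{-1}Z_\cC S_{\cC\cO}\,.
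\end{equation}
It is defined in the open polydisc and almost everywhere on the torus.

\begin{proposition}\label{closing}
Let $S$ be unitary.
\begin{enumerate}
\item $S^\cO(z_\cC)$ is a contraction, and it is unitary when $z_\cC$ lies on the torus.
\item Changing one variable $z_e$, $e\in\cC$, changes $S^\cO$ by a matrix of rank at most $2$.
\item $F_S(z)=F_S(z_\cC,0)+F_{S^\cO(z_\cC)}(z_\cO)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Given a vector $x$, let $y=(1-Z_\cC S_{\cC\cC})^{-1}Z_\cC S_{\cC\cO}x$. Then $S$ maps $(y,x)$ to $(y',S^\cO x)$, where $y=Z_\cC y'$. Comparing norms gives (i). Statement (ii) follows from
\[
(1-ZM)^{-1}Z-(1-Z'M)^{-1}Z'=(1-ZM)^{-1}(Z-Z')(1-MZ')^{-1}.
\]
By Schur's determinant formula, the two sides of (iii) have the same exponential. They are holomorphic in $z_\cO$ and agree at $z_\cO=0$, so they are equal.
\end{proof}

By (iii), once $z_\cC$ is fixed, a statistic minus its conditional mean is again a statistic in the remaining variables.

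Now enumerate the edges as $e_1,\dots,e_E$, and let $\cF_m$ be generated by the first $m$ variables. By (iii), the martingale differences $f_m=\Ex(F|\cF_m)-\Ex(F|\cF_{m-1})$ are
\begin{equation}\label{increment}
f_m=\sum_ic_i\Tr\log(1-z_{e_m}B_i).
\end{equation}
Here $B_i$ is the diagonal block of $S_i^\cO$ at $e_m$, for $\cC=\{e_1,\dots,e_{m-1}\}$. It is a $2\times2$ contraction depending on the earlier variables. (For Haar unitary matrices, a similar one-at-a-time factorization yields independent factors \cite{BHNY}. Here they are dependent.)

As a function of $z_{e_m}$, \eref{increment} has Taylor coefficients $|a_q|\le2/q$. The Hardy--Littlewood inequality $\|f\|_4^4\le C\sum q^2|a_q|^4$ \cite[Chapter~XII, \S3]{Zyg} thus gives
\begin{equation}\label{fourth}
\|f_m\|^2\le\frac{2\pi^2}3\,,\qquad \|f_m\|_4^4\le C\|f_m\|^2,
\end{equation}
where the norms are taken in the variable $z_{e_m}$ alone. The conditional variances of the differences $\re f_m$ add up to
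\begin{equation}\label{bracket}
W=\frac12\sum_m\|f_m\|^2,\qquad \Ex W=\Var X.
\end{equation}
Our task is to show that $W$ is close to its mean. The difficulty is that a single phase may affect all the later matrices $B_i$, so that estimating its effect edge by edge loses a power of $E$.

\section{Unitarity and orthogonality}\label{sec:orth}

For each edge choose a polynomial $\varphi_e(z_e)$ with $\varphi_e(0)=0$, and let $\varphi=\sum_e\varphi_e$. Thus $\|\varphi\|^2=\sum_e\|\varphi_e\|^2$. Let $T_e$ be the adjoint in $\cH^2$ of multiplication by $\varphi_e$. Equivalently, $T_ef$ is the orthogonal projection of $\overline{\varphi_e}f$ onto $\cH^2$. The operator $T_e$ acts on the variable $z_e$ only, and it annihilates functions that do not depend on $z_e$. We put
\[
T_\cC=\sum_{e\in\cC}T_e\,,\qquad T=\sum_eT_e\,.
\]
These operators act entry by entry on matrix-valued functions, for which we use the Hilbert--Schmidt norm $|\cdot|_{\mathrm{HS}}$.

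\subsection{The orthogonality relation}

\begin{proposition}\label{orth}
Let $\Psi$ be a bounded holomorphic matrix function on the polydisc that is unitary almost everywhere on the torus. Then the functions $T_e\Psi$ are pairwise orthogonal. If, in addition, $|\Psi-\Psi|_{z_e=0}|^2_{\mathrm{HS}}\le8$ for every $e\in\cC$, then
\[
\|T_\cC\Psi\|^2\le8\|\varphi\|^2.
\]
\end{proposition}

\begin{proof}
For $e\ne e'$, the operator $T_e$ commutes with multiplication by $\varphi_{e'}$. Hence
\[
\langle T_e\Psi,T_{e'}\Psi\rangle=\langle\varphi_{e'}\Psi,\varphi_e\Psi\rangle
=\Ex\left(\varphi_{e'}\overline{\varphi_e}\,|\Psi|_{\mathrm{HS}}^2\right)=0,
\]
because $|\Psi|_{\mathrm{HS}}$ is constant on the torus. For $e\in\cC$ we have $T_e\Psi=T_e(\Psi-\Psi|_{z_e=0})$, so $\|T_e\Psi\|^2\le8\|\varphi_e\|^2$. Summing over $e\in\cC$ finishes the proof.
\end{proof}

\subsection{Application to the secular determinant}

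The function $F_S$ does not have constant modulus. However, its radial derivatives appear on the diagonals of unitary matrices, and a logarithmic number of random choices of the radii is enough to recover it.

\begin{proposition}\label{split}
Let $S$ be unitary and $G_\cC=F_S-F_S(z_\cC,0)$. Then
\[
\|T_\cC G_\cC\|^2\le C\log(2E)\,\|\varphi\|^2.
\]
\end{proposition}

\begin{proof}
Expand $G_\cC=\sum_{\alpha\ne0}g_\alpha(z_\cC)\,z_\cO^\alpha$, where $\alpha$ runs over multi-indices on $\cO$. We have to estimate $\sum_\alpha\|T_\cC g_\alpha\|^2$.

\emph{Step 1: a unitary matrix for each choice of radii.} Choose $\rho_e\in[0,1)$ for $e\in\cO$, and let $\rho$ also denote the corresponding diagonal matrix. Put $D=(1-\rho^2)^{1/2}$, $U=Z_\cO S^\cO(z_\cC)$, and
\[
\Psi=-\rho+DU(1-\rho U)^{-1}D.
\]
If $y=(1-\rho U)^{-1}Dx$, then $y=Dx+\rho Uy$ and $\Psi x=-\rho x+DUy$. Consequently
\[
|y|^2+|\Psi x|^2=|x|^2+|Uy|^2.
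\]
By Proposition~\ref{closing}(i), $\Psi$ is a holomorphic contraction that is unitary on the torus. Replacing $U$ by $U'$ changes $\Psi$ by
\[
D(1-U'\rho)^{-1}(U'-U)(1-\rho U)^{-1}D.
\]
For $e\in\cC$, the matrix $\Psi-\Psi|_{z_e=0}$ therefore has rank at most $2$. Its norm is at most $2$, so Proposition~\ref{orth} applies.

By Proposition~\ref{closing}(iii), $G_\cC(z_\cC,\rho z_\cO)=\Tr\log(1-\rho U)$. Differentiating this identity shows that the diagonal blocks of $\Psi$ satisfy
\[
\Tr\Psi_{ee}=-2\rho_e-(1-\rho_e^2)\,\frac{\partial}{\partial\rho_e}\,G_\cC(z_\cC,\rho z_\cO),\qquad e\in\cO.
\]
Apply $T_\cC$, and use Parseval's identity in $z_\cO$ together with $|\Tr M|^2\le2|M|_{\mathrm{HS}}^2$ for $2\times2$ matrices. With $x_e=\rho_e^2$, we get
\begin{equation}\label{weights}
\fl\sum_\alpha w_\alpha(x)\,\|T_\cC g_\alpha\|^2\le16\|\varphi\|^2,\qquad
w_\alpha(x)=\sum_{e:\,\alpha_e\ge1}\alpha_e^2(1-x_e)^2x_e^{\alpha_e-1}\prod_{e'\ne e}x_{e'}^{\alpha_{e'}}.
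\end{equation}

\emph{Step 2: random radii.} For $p>0$, take $x_e=1-\min(1,p^2/u_e^2)$, where the $u_e$ are independent and uniform on $(0,1)$. Let $\Lambda=\sum_e\sqrt{\alpha_e}$. We claim that
\begin{equation}\label{meanweight}
\Ex_u\,w_\alpha(x)\ge c\qquad\mbox{whenever}\qquad \frac18<p\Lambda\le\frac14\,.
\end{equation}
Indeed, $1-x_e^{\alpha_e}\le\min(1,\alpha_ep^2/u_e^2)$, and the right side has mean at most $2p\sqrt{\alpha_e}$. The product in \eref{weights} thus has mean at least $1-2p\Lambda\ge\frac12$. Independently of this product, the event $2p\sqrt{\alpha_e}\le u_e\le4p\sqrt{\alpha_e}$ has probability $2p\sqrt{\alpha_e}$. On that event $\frac1{16}\le\alpha_e(1-x_e)\le\frac14$, and so $x_e^{\alpha_e-1}\ge\frac34$. Summing over $e$ gives $\Ex_uw_\alpha\ge cp\Lambda$, which proves \eref{meanweight}.

If $\alpha\ne0$ and all $\alpha_e\le E$, then $1\le\Lambda\le E^{3/2}$. A fixed set of at most $C\log(2E)$ dyadic values of $p$ therefore serves for all such $\alpha$. Averaging \eref{weights} over $u$ and summing over these values of $p$, we obtain
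\[
\sum_{\alpha:\,\max\alpha_e\le E}\|T_\cC g_\alpha\|^2\le C\log(2E)\,\|\varphi\|^2.
\]

\emph{Step 3: high powers.} Let $G^>$ be the part of $G_\cC$ in which $\alpha_e>E$ for some $e\in\cO$. Proposition~\ref{closing}, with $e$ as the only open edge, gives
\begin{equation}\label{oneedge}
F_S-F_S|_{z_e=0}=\Tr\log(1-z_eB),
\end{equation}
where $B$ is a $2\times2$ contraction depending on the other variables. The coefficient of $z_e^q$ in $G_\cC$ is thus bounded by $2/q$. For almost every $z_\cC$, the mean of $|G^>|^2$ over $z_\cO$ is at most $E\sum_{q>E}4/q^2\le4$. Hence
\[
\|T_\cC G^>\|^2\le\Ex\Bigl(\Bigl|\sum_{e\in\cC}\varphi_e\Bigr|^2|G^>|^2\Bigr)\le4\|\varphi\|^2,
\]
and the proof is complete.
\end{proof}

Averaging over $\cC$ removes the division into closed and open edges.

\begin{theorem}\label{shift}
For every statistic $X=\re F$,
\[
\|TF-(TF)(0)\|^2\le C\log(2E)\,\|\varphi\|^2.
\]
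\end{theorem}

\begin{proof}
By the triangle inequality we may assume $F=F_S$. Let $f$ be the function in \eref{oneedge}. Then $T_eF=T_ef$. Since $\overline{\varphi_ef}$ is orthogonal to $\cH^2$, this is also the projection of $\overline{\varphi_e}(f-\overline f)$. As $|\im f|\le\pi$, we conclude that
\begin{equation}\label{single}
\|T_eF\|\le2\pi\|\varphi_e\|.
\end{equation}

Let $\Xi$ be twice the average of $T_\cC G_\cC$ over all $2^E$ sets $\cC$. By Proposition~\ref{split}, $\|\Xi\|^2\le C\log(2E)\|\varphi\|^2$. Fix a monomial $z^\alpha$ that involves $s\ge1$ different variables. Let $t_e$ and $\xi$ be its coefficients in $T_eF$ and $\Xi$.

For $e\in\cC$, the function $T_eG_\cC$ consists of those terms of $T_eF$ that involve a variable outside $\cC$. Given that $e\in\cC$, the probability that $\supp\alpha\not\subset\cC$ is $1-2^{-s}$ if $\alpha_e=0$, and $1-2^{1-s}$ otherwise. Therefore
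\[
\xi=(1-2^{-s})\sum_et_e-2^{-s}\sum_{e\in\supp\alpha}t_e\,.
\]
The last sum has $s$ terms, and $\sqrt s\le2^s-1$. The Cauchy--Schwarz inequality gives
\[
\Bigl|\sum_et_e\Bigr|\le2|\xi|+\Bigl(\sum_e|t_e|^2\Bigr)^{1/2}.
\]
It remains to square, sum over $\alpha\ne0$, and use \eref{single}.
\end{proof}

\section{The Gaussian law}\label{sec:gauss}

Theorem~\ref{shift} limits the effect that revealing one phase can have on the remaining variance.

\begin{proposition}\label{level}
Every statistic $X$ on $\TT^E$ satisfies
\[
\sum_e\Var\bigl(\Var(X\,|\,z_e)\bigr)\le C\log(2E)\Var X.
\]
\end{proposition}

\begin{proof}
Put $F_e=\Ex(F|z_e)$ and $h_e=\Ex(|F|^2|z_e)$. Applying \eref{variance} with $z_e$ fixed, we get
\[
\Var(X|z_e)=\frac12\left(h_e-|F_e|^2\right).
\]
The $F_e$ are mutually orthogonal parts of $F$, each of the form \eref{increment}. By \eref{fourth},
\[
\sum_e\Var|F_e|^2\le C\sum_e\|F_e\|^2\le C\|F\|^2.
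\]
Since $F$ is orthogonal to the constants, Theorem~\ref{shift} gives
\[
\Bigl|\sum_e\Ex(\overline{\varphi_e}\,h_e)\Bigr|=|\langle TF,F\rangle|\le C\sqrt{\log(2E)}\,\|\varphi\|\,\|F\|.
\]
The polynomials $\varphi_e$ are arbitrary. By duality, the Fourier coefficients of the $h_e$ satisfy
\[
\sum_e\sum_{q\ge1}|\widehat h_e(q)|^2\le C\log(2E)\,\|F\|^2.
\]
Each $h_e$ is real, so the left side equals $\frac12\sum_e\Var h_e$.
\end{proof}

We shall use the following inequality of Heyde and Brown \cite{HeB}. Let $X=\sum_md_m$ be a finite sum of real martingale differences with finite fourth moments, and let $W$ be the sum of their conditional variances. Then
\begin{equation}\label{heyde}
\dG(X)\le C\left(\frac{\sum_m\Ex\,d_m^4+\Var W}{(\Var X)^2}\right)^{1/5}.
\end{equation}

\begin{theorem}\label{main}
Every statistic $X$ on $\TT^E$ of positive variance satisfies
\[
\dG(X)\le C\left(\frac{\log^2(2E)}{\Var X}\right)^{1/5},
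\]
with an absolute constant $C$. In particular, on every compact quantum graph with scale-invariant vertex conditions and rationally independent lengths, this bound holds for $R(k)$, for $\log|\det(1-Z(k)S)|$, and for $N(k+\delta)-N(k)$ with any $\delta>0$.
\end{theorem}

\begin{proof}
Take the differences $d_m=\re f_m$ of \sref{ssec:closing}. For every enumeration of the edges, \eref{fourth} gives $\sum_m\Ex\,d_m^4\le C\Var X$.

To estimate $\Var W$, note that
\[
\Ex(W|\cF_m)=\sum_{j\le m}\Ex(d_j^2|\cF_{j-1})+\Var(X|\cF_m).
\]
The sum on the right is $\cF_{m-1}$-measurable. By orthogonality of martingale differences,
\begin{equation}\label{varW}
\Var W=\sum_{m=1}^E\Ex\Var\bigl(\Var(X|\cF_m)\,\big|\,\cF_{m-1}\bigr).
\end{equation}

We now average over the enumerations, a device also used for normal approximation in \cite{Chatterjee}. Fix $e_1,\dots,e_{m-1}$ and their phases. Up to a constant, $X$ is then a statistic in the other $E-m+1$ variables, and $e_m$ is equally likely to be any of the corresponding edges. By Proposition~\ref{level}, the average over $e_m$ of the $m$th term of \eref{varW} is at most
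\[
\frac{C\log(2E)}{E-m+1}\;\Ex\Var(X|\cF_{m-1})\le\frac{C\log(2E)}{E-m+1}\,\Var X.
\]
Summing over $m$, we find that some enumeration has $\Var W\le C\log^2(2E)\Var X$. Apply \eref{heyde} to that enumeration.
\end{proof}

\subsection{Kirchhoff graphs}

A Kirchhoff vertex of degree $2$ merely subdivides an edge, so it is natural to exclude such vertices when counting edges.

\begin{corollary}\label{kirch}
Let $\Gamma$ be any compact Kirchhoff graph with rationally independent lengths and no vertices of degree $2$. Then
\begin{equation}
\fl\Ex R=\frac{V-E}2\,,\qquad \frac{E}{162\pi^2}\le\Var R\le\frac E3\,,\qquad
\dG(R)\le C\left(\frac{\log^2(2E)}{E}\right)^{1/5}.
\end{equation}
Along any sequence of such graphs with $E\to\infty$, the pair
\[
\frac{1}{\sqrt{\Var R}}\left(R-\frac{V-E}2\,,\ \frac1\pi\log|\det(1-ZS)|\right)
\]
converges in law to a pair of independent standard Gaussian variables.
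\end{corollary}

\begin{proof}
The mean is given by \eref{remainder}, since $\ind A=V-E$ \cite{FKW}. We have $\Var R=\|F_S\|^2/(2\pi^2)$, so the upper bound follows from \eref{fourth}.

For the lower bound, keep only the monomials $z_e^2$. Their coefficients can be read off from $\Tr\log(1-z_eS_{ee})$. Put $r_v=2/d_v-1$, so that $|r_v|\ge\frac13$. If $e$ joins distinct vertices $u$ and $v$, then
\begin{equation}\label{bounce}
\Tr\log(1-z_eS_{ee})=\log(1-r_ur_vz_e^2),
\end{equation}
and the coefficient has modulus at least $\frac19$. If $e$ is a loop at $v$, then $S_{ee}$ has eigenvalues $1$ and $4/d_v-1$, and the coefficient has modulus at least $\frac12$. Thus $\|F_S\|^2\ge E/81$.

Theorem~\ref{main} now applies to $\re(\zeta F_S)$ for every $|\zeta|=1$. All these statistics have the same variance, so the last assertion follows from the Cram\'er--Wold theorem.
\end{proof}

The same law governs the displacements of the individual eigenvalues.

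\begin{corollary}\label{levels}
For the graphs of Corollary~\ref{kirch}, the sequence $y_j=j-Lk_j/\pi$ has a limiting distribution, with mean $\frac12(V-E+1)$ and variance $\Var R-\frac1{12}$. After centring and scaling, it tends to the standard Gaussian law as $E\to\infty$.
\end{corollary}

\begin{proof}
The function $R$ is bounded and has slope $-L/\pi$ between eigenvalues. The $j$th eigenvalue makes it jump from $y_j-1$ to $y_j$. For $g\in C^1(\mathbb{R})$, the total change of $g(R(k))$ over $[0,\kappa]$ is bounded, and so
\[
\frac L\pi\int_0^\kappa g'(R(k))\,\rmd k=\sum_{k_j\le\kappa}\int_0^1g'(y_j-u)\,\rmd u+O(1).
\]
Hence, if $Y$ is distributed according to any limit point of the empirical laws of the $y_j$, then $R$ has the law of $Y-u$, with $u$ independent and uniform on $(0,1)$. The characteristic function of $u$ has isolated zeros, so this determines the law of $Y$. The assertions now follow from Corollary~\ref{kirch}.
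\end{proof}

Short spectral windows can be treated in the same way.

\begin{corollary}\label{window}
Consider Kirchhoff graphs without loops, with rationally independent lengths in $[1,2]$, in which every degree is either $1$ or at least $d\ge3$. Let $0<\delta\le\frac12$, and let $M=L\delta/\pi$ be the mean number of levels in a window of width $\delta$. Then $N(k+\delta)-N(k)$ is asymptotically Gaussian whenever
\[
\min(M,\,dM^2/E)\,/\log^2(2E)\to\infty.
\]
\end{corollary}

\begin{proof}
Keeping only the monomials that occur in \eref{bounce}, we find that the variance is at least
\[
\frac2{\pi^2}\sum_{e=\{u,v\}}\ \sum_{q\ge1}\frac{(r_ur_v)^{2q}}{q^2}\,\sin^2(q\ell_e\delta).
\]
For $q\le\min(d,1/(2\delta))$ we have $(r_ur_v)^{2q}\ge(1-2/d)^{4d}\ge3^{-12}$ and $\sin(q\ell_e\delta)\ge q\delta/2$. The variance is thus at least $cE\delta^2\min(d,1/\delta)\ge c\min(M,dM^2/E)$, and Theorem~\ref{main} applies.
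\end{proof}

{\it Example.} For stars, Corollary~\ref{window} covers windows with $M\gg\log^2E$ levels. For the complete graphs studied in \cite{KSm}, it covers $M\gg E^{1/4}\log E$.

\section{Graphs without back-scattering}\label{sec:random}

The large variance of a Kirchhoff graph is already produced by the orbits that stay on a single edge. Vertex conditions with no reflection \cite{HSW} suppress the bouncing orbits, and then the random-matrix variance $\pi^{-2}\log E$ is expected. We obtain the Gaussian law on this scale for almost all graphs in the pairing model \cite{Bol}.

\begin{theorem}\label{random}
Fix $\eta>0$. Take vertices of total degree $2E$ with scale-invariant conditions whose scattering matrices are real and satisfy $\sigma_{ii}=0$ and $\sigma_{ij}^2\le1-\eta$. Form the edges by pairing the $2E$ ends uniformly at random, and give them any rationally independent lengths. Then, as $E\to\infty$,
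\[
\sup_t\left|\Pb\left(\pi R\le t\sqrt{\log E}\right)-\Phi(t)\right|\to0
\]
in probability with respect to the pairing. The same is true with $\log|\det(1-ZS)|$ in place of $\pi R$.
\end{theorem}

Here $\Pb$ still denotes the spectral distribution of one fixed graph. No centring is needed, because $\ind A=\frac12\Tr\sigma=0$ \cite{FKW}. A symmetric conference matrix of order $6$, divided by $\sqrt5$, is an example of an admissible vertex matrix.

We build the graph while closing its edges. Suppose that $n$ ends are still free. By \eref{schur}, they are coupled by a unitary $n\times n$ matrix, which we again call $\sigma$. Choose two distinct free ends $a,b$ uniformly at random, and join them by an edge with a uniform phase $z$. Let $B$ be the block of $\sigma$ on $\{a,b\}$. The new matrix on the remaining ends is
\begin{equation}\label{step}
\fl\sigma'_{ij}=\sigma_{ij}+\Delta_{ij}\,,\qquad
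\Delta_{ij}=\sum_{r,s\in\{a,b\}}\sigma_{ir}K_{rs}\sigma_{sj}\,,\qquad K=(z^{-1}J-B)^{-1}.
\end{equation}
Thus $\sigma$ remains symmetric, although it becomes complex. The matrix $\Delta$ has rank at most $2$, norm at most $2$, and mean zero in $z$. The corresponding increment of $F_S$ is $f(z)=\Tr\log(1-zJB)$. We follow the two quantities
\[
x=\sum_i|\sigma_{ii}|^2,\qquad y=\frac1n\sum_{i,j}|\sigma_{ij}|^4\le1.
\]

\begin{proposition}\label{drift}
Suppose that $n\ge4$ and $x\le n^{1/4}$. Let $x',y'$ be the values after one step, and let $\Ex_1$ be the average over $a,b,z$. Then $|y'-y|\le C/n$, and
\begin{eqnarray}
\Ex_1\|f\|^2=4/n+O(y/n+n^{-3/2}),\label{driftf}\\
\Ex_1x'\le(1-2/n+Cy/n)\,x+C/n,\label{driftx}\\
\Ex_1y'\le y-2y(1-y)/n+Cn^{-11/8}.\label{drifty}
\end{eqnarray}
\end{proposition}

\begin{proof}
Put $y_a=\sum_i|\sigma_{ia}|^4$ and $t_{ab}=\sum_i|\sigma_{ia}\sigma_{ib}|^2$. By unitarity,
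\begin{eqnarray*}
\Ex_1|\sigma_{ab}|^2=\frac{n-x}{n(n-1)}\,,\qquad \Ex_1|\sigma_{ab}|^4\le\frac y{n-1}\,,\\
\Ex_1|\sigma_{aa}\sigma_{bb}|^2\le\frac{x^2}{n(n-1)}\,,\qquad \Ex_1t_{ab}\le\frac1{n-1}\,.
\end{eqnarray*}
The eigenvalues of the contraction $JB$ are $\sigma_{ab}\pm\sqrt{\sigma_{aa}\sigma_{bb}}$. Separating the first Taylor coefficient of $f$, we get
\[
\|f\|^2=4|\sigma_{ab}|^2+O(|\sigma_{ab}|^4+|\sigma_{aa}\sigma_{bb}|^2),
\]
which gives \eref{driftf}.

Since $\Delta$ has mean zero, $\Ex_1x'=(1-2/n)x+\Ex_1\sum_i|\Delta_{ii}|^2$. The last sum never exceeds $8$. Except with probability $O(1/n)$, we have $|\sigma_{ab}|\le\frac14$ and $|\sigma_{aa}\sigma_{bb}|\le\frac1{16}$. In that case $|\det(z^{-1}J-B)|\ge\frac12$, so $|K_{ab}|\le C$, $|K_{aa}|\le2|\sigma_{bb}|$ and $|K_{bb}|\le2|\sigma_{aa}|$. Then
\[
\sum_i|\Delta_{ii}|^2\le C\left(t_{ab}+|\sigma_{bb}|^2y_a+|\sigma_{aa}|^2y_b\right).
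\]
The right side has mean at most $C(1+xy)/n$, which proves \eref{driftx}.

For the estimates on $y$, set $Q(Y)=\sum|\sigma_{ij}+Y_{ij}|^4$, the sum being over the remaining ends. If $Y$ and $Y'$ have rank and operator norm at most $2$, then
\begin{equation}\label{lip}
\fl|Q(Y)-Q(Y')|\le C\sum|Y_{ij}-Y'_{ij}|\left(|\sigma_{ij}|^2+|Y_{ij}|+|Y'_{ij}|\right)\le C\|Y-Y'\|.
\end{equation}
For the first term we used the singular value decomposition of $Y-Y'$ and the fact that the doubly stochastic matrix $(|\sigma_{ij}|^2)$ has norm $1$. The other two are handled by the Cauchy--Schwarz inequality. Also,
\[
Q(0)=ny-2y_a-2y_b+O(\|B\|),\qquad Q(\Delta)=(n-2)y'.
\]
Together with \eref{lip}, this gives $|y'-y|\le C/n$.

Now let $Y_{ij}=\sigma_{ia}\sigma_{bj}+\sigma_{ib}\sigma_{aj}$. Then $\|\Delta-zY\|\le C\|B\|$: this follows from the Neumann series if $\|B\|\le\frac12$, and is trivial otherwise. Since $x\le n^{1/4}$, we have $\Ex_1\|B\|\le Cn^{-3/8}$. The average of $Q(zY)$ over $z$ equals
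\[
Q(0)+4\sum|\sigma_{ij}|^2|Y_{ij}|^2+\sum|Y_{ij}|^4.
\]
The middle term has mean $O(1/n)$, because $\Ex_1|Y_{ij}|^2\le C/n^2$. In the last term, expand the fourth power and apply the Cauchy--Schwarz inequality to the mixed products. This bounds it by $2y_ay_b+Ct_{ab}$, whose mean is at most $2y^2+C/n$. Altogether,
\[
(n-2)\,\Ex_1y'\le ny-4y+2y^2+Cn^{-3/8},
\]
which implies \eref{drifty}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{random}]
At first we use the joint law of the pairs and the phases, and allow constants to depend on $\eta$. Initially $n=2E$, $x=0$ and $y\le1-\eta$. Let $n_0=\sqrt{\log E}$. Stop at the first time $\tau$ when
\[
n\le n_0,\qquad\mbox{or}\qquad x>n^{1/4},\qquad\mbox{or}\qquad y>1-\eta/2.
\]
Let $\Theta$ be the sum of $y/n$ over the steps already made, each term being evaluated at the start of its step. Summing \eref{drifty} gives
\[
y_\tau+\eta\,\Theta_\tau\le1-\eta+M_\tau+Cn_0^{-3/8},
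\]
where $M$ is a martingale with increments $O(1/n)$, so that $\Ex M_\tau^2\le C/n_0$. With probability tending to $1$, therefore, $y_\tau\le1-\eta/2$ and $\Theta_\tau\le1/\eta$.

By \eref{driftx}, for a suitable constant $C_1$ the quantity $xn^{-1/4}\rme^{-C_1\Theta}$ increases in conditional mean by at most $Cn^{-5/4}$ per step. Its mean at time $\tau$ is thus $O(n_0^{-1/4})$. By Markov's inequality and the bound on $\Theta_\tau$, the probability that $x>n^{1/4}$ at time $\tau$ tends to $0$. So with probability tending to $1$ the process runs until $n\le n_0$.

By \eref{driftf}, the sum of $\|f\|^2$ up to time $\tau$ equals $\sum4/n+O(1+\Theta_\tau)$ plus a martingale. This martingale has variance $O(\log E)$, since the terms $\|f\|^2$ are nonnegative, bounded, and of conditional mean $O(1/n)$. The number $n$ decreases in steps of $2$, and the steps with $n\le n_0$ contribute $O(n_0)$. Hence
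\begin{equation}\label{lln}
\frac1{2\log E}\sum_{m=1}^E\|f_m\|^2\to1\qquad\mbox{in probability}.
\end{equation}

The ordered list of pairs is independent of the phases. By Fubini's theorem and Markov's inequality, there are sets of lists, of probability tending to $1$, on which \eref{lln} holds uniformly, in probability with respect to the phases alone. Take any sequence of lists from these sets, and let $|\zeta|=1$. The martingale differences $\re(\zeta f_m)/\sqrt{\log E}$ have total conditional variance tending to $1$ in probability. By \eref{fourth}, the sum of their conditional fourth moments tends to $0$ in probability. These two conditions imply that their sum converges in law to a standard Gaussian variable \cite[Corollary~3.1]{HH}. The choices $\zeta=\rmi$ and $\zeta=1$ give the two assertions.
\end{proof}

\section{Conclusions and additional remarks}\label{sec:concl}

For rationally independent lengths, the Weyl remainder of every large Kirchhoff graph without vertices of degree $2$ is approximately Gaussian. It is centred at half the Euler characteristic and has variance of order $E$ (Corollary~\ref{kirch}). The eigenvalues themselves fluctuate in the same way (Corollary~\ref{levels}).

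For general scale-invariant conditions the centre is half the index, and spectral fluctuations are Gaussian on every scale where their variance is large compared with $\log^2E$ (Theorem~\ref{main}). For almost all graphs in the reflectionless class of Theorem~\ref{random}, the remainder obeys the same limit law, with the same normalization, as in the circular orthogonal ensemble.

We close with some comments on the scope of these results.

\begin{itemize}
\item Theorem~\ref{main} uses no hypothesis of chaos. On graphs, a Gaussian remainder therefore does not by itself distinguish chaotic from regular systems.

\item Rational independence cannot simply be dropped. An equilateral Kirchhoff star has an arithmetic progression of levels of multiplicity $E-1$, and its normalized remainder tends to a uniform law.

\item The proof of Theorem~\ref{main} uses only the unitarity of the $S_i$ and a bound on the size of the blocks of $Z$. It applies, with a constant depending on that size, to other unitary networks with independent uniform phases, and to graphs in which each of a set of rationally independent lengths occurs a bounded number of times.

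\item We do not know whether $\Var X\to\infty$ alone implies $\dG(X)\to0$ for all statistics. One logarithm in Theorem~\ref{main} comes from the dyadic values of $p$ in Proposition~\ref{split}, and the other from the sum over $m$ in \eref{varW}. Removing both would extend the theorem to every individual graph with random-matrix variance.
\end{itemize}

\end{document}
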